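\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Ad}{Ad}
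\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the Gelfand property]{A short proof of the Gelfand property\\ for some exceptional and Spin symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We first show, with no case analysis, that every quasi-split complex symmetric pair is a Gelfand pair. The reason is that an invariant functional on a standard module is determined by its value on the spherical vector of a Levi subgroup. We then check the Gelfand-Kazhdan criterion for $(F_4,B_4)$, $(E_6,F_4)$ and $(\Spin_{n+1},\Spin_n)$, $n\geq 3$, by averaging over a compact group. As an application, we obtain a short proof of Rubio's theorem on the Gelfand property of eight exceptional pairs and of the family $(\Spin_{4q+2},\Spin_{4q+1})$. The proof needs neither the regularity of symmetric pairs nor a classification of their descendants.
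\end{abstract}

\maketitle

\section{Introduction}

The realizations of a representation of a group $G$ by functions on $G/H$ correspond to its $H$-invariant linear forms. When each irreducible representation has at most one realization, up to a scalar, $(G,H)$ is known as a Gelfand pair (see \cite{gross} for some uses of this property). We deal here with complex symmetric pairs, where $G$ is a connected complex reductive group and $H$ is the fixed-point subgroup of an algebraic involution $\theta$, and with Casselman-Wallach representations.

For unitary representations, multiplicity one was conjectured for these pairs by van Dijk \cite{vanDijk}. The usual approach goes back to Gelfand and Kazhdan \cite{gk}: one shows that the $H\times H$-invariant distributions on $G$ are fixed by $\sigma(g)=\theta(g)^{-1}$. Through a generalized Harish-Chandra descent, Aizenbud and Gourevitch \cite{ag} reduced this to a condition on distributions supported on the nilpotent cone, called regularity, which must be checked for the pair and for all its descendants. Rubio \cite{rubio} did so for eight of the twelve exceptional pairs and for a family of Spin pairs. He tabulated the descendants and found that, in these cases, their factors are either pleasant or nice. The pleasant pairs are classified in his paper. The regularity of the nice pairs \cite{aizenbud} rests on Fourier analysis of distributions on the nilpotent cone, and their list is due to Sekiguchi \cite{sekiguchi}. Recently, Li, Xiao and Yu \cite{lxy} and Ge \cite{ge} proved regularity in general, so that the Gelfand property is now known for all the pairs we consider \cite[Cor. 1.2]{ge}. Both works keep the descent and the lists of nice and pleasant pairs, and add arguments for the remaining families.

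The present work proves Rubio's theorem without regularity, Fourier transforms, lists of nice or pleasant pairs, or tables of descendants.

First, we treat all at once the quasi-split pairs, those whose Satake diagram has no black nodes.

\begin{customthm}{\ref{theo:quasi-split}}
Every quasi-split complex symmetric pair with $G$ semisimple is a Gelfand pair.
\end{customthm}

\noindent This covers the six nice exceptional pairs, and does not use the Gelfand-Kazhdan method. We write an irreducible representation as a quotient of a dominant principal series. By positivity, its invariant functionals are determined on the open orbit of a partial flag variety. This leaves us with a spherical representation of a Levi subgroup, where an invariant functional is determined by a single value.

Secondly, we look at three cases that are not quasi-split in general.

\begin{customthm}{\ref{theo:three}}
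The pairs $(F_4,B_4)$, $(E_6,F_4)$ and $(\Spin_{n+1},\Spin_n)$, for $n\geq 3$, are Gelfand pairs.
\end{customthm}

\noindent Here the Gelfand-Kazhdan criterion can be checked by hand: on a slice through each closed double coset, $\sigma$ preserves the orbits of a compact group.

Finally, the two results together give the main theorem of \cite{rubio}, Theorem 6.1 there. We take the list of pairs from the introduction of that paper, which includes $(E_6,F_4)$.

\begin{customthm}{\ref{theo:main}}
The Gelfand property holds for $(G_2,A_1+A_1)$, $(F_4,B_4)$, $(F_4,C_3+A_1)$, $(E_6,C_4)$, $(E_6,F_4)$, $(E_6,A_5+A_1)$, $(E_7,A_7)$, $(E_8,D_8)$, and for all the pairs $(\Spin_{4q+2},\Spin_{4q+1})$.
\end{customthm}

The closest antecedent of our first argument is the work of Glazer \cite{glazer}, which builds on that of Aizenbud and Lapid \cite[App. B]{flo}. Glazer combines dominance with Bruhat's analysis of orbits, under an identity of modular characters that holds for Galois pairs, and bounds the multiplicity by the number of orbits on the flag variety. We replace that identity by an inequality and lower the bound to one by passing to a Levi subgroup. The inequality is the temperedness condition of Benoist and Kobayashi \cite{bk}, and we give a direct proof in our case (see \cite{lm} for related work on tempered symmetric pairs). Our treatment of spherical representations is an infinitesimal version of an idea of Flensted-Jensen \cite{fj}. In the second argument, the slice is the one with which the descent of \cite{ag} starts, and the usefulness of the odd centre of $E_6$ was noticed in \cite{rubio}. The Spin pairs can also be deduced from the much stronger theorem of Sun and Zhu \cite{sz} on $(\SO_{n+1},\SO_n)$. We do not recover the general results of \cite{lxy,ge}.

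The paper is organized as follows. Section \ref{sec:prelim} fixes the notation and recalls the classification of representations of complex groups. Section \ref{sec:quasi-split} is devoted to quasi-split pairs, and Section \ref{sec:compact} to the other three cases. Section \ref{sec:main} contains the application to Rubio's theorem.

\section{Gelfand pairs and representations of complex groups}
\label{sec:prelim}

This section collects the definitions and the classical facts that are common to both arguments.

\subsection{The Gelfand property}

Algebraic groups are complex, and are regarded as real Lie groups when we talk about representations or distributions. Let $G$ be connected and reductive, $\theta$ an algebraic involution, $H=G^\theta$, and $\fg=\fh\oplus\fp$ the decomposition into $\pm1$-eigenspaces. Centralizers are denoted by superscripts, as in $\fg^x$. A Cartan subspace is a maximal abelian subspace of $\fp$ consisting of semisimple elements. Every semisimple element of $\fp$ lies in one, and they are all $H$-conjugate \cite{kr}.

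A Casselman-Wallach representation is a smooth admissible Fr\'echet representation of moderate growth and finite length. All linear forms are continuous, and $E'$ denotes the contragredient of $E$.

\begin{definition}
The pair $(G,H)$ is a \textbf{Gelfand pair} when $\dim\Hom_H(E,\C)\leq 1$ for every irreducible Casselman-Wallach representation $E$ of $G$.
\end{definition}

If $G$ is semisimple, both $\theta$ and $E$ lift to the universal cover, whose fixed-point subgroup is connected and maps into $H$. It is therefore enough to prove the Gelfand property for simply connected $G$, and we name pairs by their Lie types.

\subsection{The classification of irreducible representations}

Let $B=TN$ be a Borel subgroup, with the roots of $T$ in $\fn$ taken as positive, and let $W$ be the Weyl group. Set $\delta(b)=|\det(\Ad b)_{|\fn}|^2$. For a continuous character $\chi:T\to\C^*$, the principal series $I(\chi)$ is the space of smooth sections of the $G$-equivariant line bundle $\cL$ on $G/B$ whose fibre at the base point is the character $\chi\delta^{1/2}$ of $B$. We call $\chi$ \textbf{dominant} when $|\chi(\al^\vee(r))|\geq 1$ for all positive roots $\al$ and all real $r\geq 1$.

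The following is due to Zhelobenko. See \cite{duflo}, \cite{wallach} for part b), and \cite[\S 3]{glazer} for the Casselman-Wallach setting.

\begin{theorem}\label{theo:classification}
The irreducible Casselman-Wallach representations of $G$ are parametrized by the $W$-orbits of characters of $T$, say by $\chi\mapsto J(\chi)$, so that:
\begin{enumerate}
\item[a)] if $\chi$ is dominant, then $J(\chi)$ is a quotient of $I(\chi)$;
\item[b)] if $\chi$ is unitary, then $J(\chi)=I(\chi)$;
\item[c)] $J(\chi)'\cong J(\chi^{-1})$ and, if $T$ is $\theta$-stable, $J(\chi)\circ\theta\cong J(\chi\circ\theta)$.
\end{enumerate}
\end{theorem}

\section{Quasi-split pairs and principal series}
\label{sec:quasi-split}

We prove two properties of quasi-split pairs, and then use them to bound the number of invariant functionals on a dominant principal series.

\subsection{Definition and an inequality}

\begin{definition}
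A symmetric pair is \textbf{quasi-split} when $\fp$ contains a regular semisimple element of $\fg$.
\end{definition}

In this case every Cartan subspace contains such an element. It follows that $(\fg^x,\fh^x)$ is again quasi-split for every semisimple $x\in\fp$.

Let $Y\in\fh$ be such that $\ad Y$ is diagonalizable with real eigenvalues. For an $\ad Y$-stable subspace $V\subseteq\fg$, let $\rho_V(Y)$ be the sum of the positive eigenvalues of $\ad Y$ on $V$, counted with multiplicity.

\begin{lemma}\label{lem:rho}
For a quasi-split pair, $\rho_\fh(Y)\leq\rho_\fp(Y)$.
\end{lemma}

\begin{proof}
We use induction on $\dim\fg$. The centre plays no role, so we assume that $\fg$ is semisimple and non-zero.

Suppose first that $\fp^Y\neq 0$. The Killing form is non-degenerate on $\fp^Y$, so this space contains an element that is not nilpotent, and hence its semisimple part $x\neq 0$. The map $\ad x$ is invertible on $\fg/\fg^x$, commutes with $\ad Y$, and interchanges $\fh/\fh^x$ and $\fp/\fp^x$. Thus
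$$\rho_\fp(Y)-\rho_\fh(Y)=\rho_{\fp^x}(Y)-\rho_{\fh^x}(Y),$$
which is non-negative by induction.

Suppose now that $\fp^Y=0$. Let $\fs$ be a Cartan subalgebra of $\fh$ containing $Y$, and $\fs_\R$ its real form on which all the weights are real. Then $\fs$ is also a Cartan subalgebra of $\fg$. If $\dim\fs=1$, we have $\fg=\fsl_2$, $\fh=\fs$ and $\rho_\fh=0$. Let $\dim\fs\geq 2$. The centralizer of $\fp$ in $\fh$ is an ideal of $\fg$ contained in a Cartan subalgebra, so it is zero, and the weights of $\fs$ on $\fp$ span $\fs^*$. Their kernels therefore cut $\fs_\R$ into closed cones that contain no line. On each cone $\rho_\fp$ is linear, and $Y$ is interior to one of them. By intersecting this cone with a plane through $Y$, we write $Y=Y_1+Y_2$ with $Y_1$, $Y_2$ on its boundary, so that $\fp^{Y_i}\neq 0$. Since $\rho_\fh$ is subadditive, the first case gives
\[
\rho_\fh(Y)\leq\rho_\fh(Y_1)+\rho_\fh(Y_2)\leq\rho_\fp(Y_1)+\rho_\fp(Y_2)=\rho_\fp(Y).\qedhere
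\]
\end{proof}

\subsection{Spherical representations}

Let $K$ be a $\theta$-stable maximal compact subgroup of the connected reductive group $G$.

\begin{lemma}\label{lem:spherical}
Let the pair be quasi-split, and let $E$ be an irreducible Casselman-Wallach representation with a $K$-fixed vector $v\neq 0$. Then an $\fh$-invariant functional $\xi$ on $E$ is determined by $\xi(v)$.
\end{lemma}

\begin{proof}
We first recall why the restriction map
\begin{equation}\label{eq:restriction}
\C[\fg]^{\fg}\to\C[\fp]^{\fh}
\end{equation}
is onto (compare \cite{helgason,panyushev}). We may take $\fg$ semisimple. By \cite{kr}, there is an $\fsl_2$-triple $(e,h,f)$ with $e,f\in\fp$ such that $\dim\fg^e$ is minimal among the elements of $\fp$ and restriction gives $\C[\fp]^\fh\cong\C[f+\fp^e]$. As the pair is quasi-split, $e$ is regular in $\fg$, so restriction also gives $\C[\fg]^\fg\cong\C[f+\fg^e]$ by \cite{kostant}. Since $f+\fp^e$ is an affine subspace of $f+\fg^e$, the map \eqref{eq:restriction} is onto.

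An invariant form identifies $\Sym(\fg)/\fh\Sym(\fg)$ with $\C[\fp]$, on which $\fh$ acts semisimply. The surjectivity of \eqref{eq:restriction} thus says that
$$\Sym(\fg)=\Sym(\fg)^\fg+[\fh,\Sym(\fg)]+\fh\Sym(\fg).$$
By induction on the degree, the enveloping algebra and its centre satisfy
\begin{equation}\label{eq:U}
U(\fg)=Z(\fg)+\fh\, U(\fg)+U(\fg)\,\fh.
\end{equation}

Now identify $\fg\otimes_\R\C$ with $\fg\oplus\fg$ in such a way that $\fk\otimes_\R\C$ is the diagonal. Then $\fh\otimes_\R\C=\fh\oplus\fh$. Let $U(\fg)$ act on $E$ through the first summand. As the diagonal kills $v$, the space $U(\fg)v$ equals $U(\fg\oplus\fg)v$, which is dense in $E$. The linear form $u\mapsto\xi(uv)$ vanishes on $\fh\,U(\fg)$. It also vanishes on $U(\fg)\,\fh$, because
$$u\,(X,0)\,v=-u\,(0,X)\,v=-(0,X)\,u\,v\qquad\text{for } X\in\fh.$$
Since $Z(\fg)$ acts by scalars, the lemma follows from \eqref{eq:U}.
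\end{proof}

\subsection{The support of an invariant functional}

From now on $G$ is semisimple and simply connected, with Killing form $\la\, ,\,\ra$. Let $\ft_\R$ be the real span of the coroots. A character $\chi$ of $T$ is described by three vectors $\nu_1,\nu_2,\nu_3\in\ft_\R$,
$$\chi(\exp(Y+iY'))=\exp\big(\la\nu_1,Y\ra+i\la\nu_2,Y\ra+i\la\nu_3,Y'\ra\big),\qquad Y,Y'\in\ft_\R,$$
and $\chi$ is dominant exactly when $\nu_1$ is.

The group $H$ has finitely many orbits on $G/B$, and every Borel subgroup contains a $\theta$-stable maximal torus \cite{hw}. An element $\xi\in\Hom_H(I(\chi),\C)$ is a distribution on $G/B$, to which we apply Bruhat's lemma \cite{bruhat}. Let $\cO=Hx$ be an orbit that is open in the support of $\xi$. Denote by $\mathcal{N}^*$ the complexification of its real conormal bundle, by $\mathcal{D}$ its bundle of densities, and by $H_x$ the stabilizer of $x$. The lemma states that, for some $k\geq 0$,
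\begin{equation}\label{eq:bruhat}
\Hom_{H_x}(\cL_x\otimes\Sym^k\mathcal{N}_x^*,\,\mathcal{D}_x)\neq 0.
\end{equation}
Here $k$ is the transverse order of $\xi$ along $\cO$. The sections whose derivatives of order less than $k$ vanish on $\cO$ give a non-zero invariant functional on $C_c^\infty(\cO,\cL\otimes\Sym^k\mathcal{N}^*)$, and \eqref{eq:bruhat} is Frobenius reciprocity.

\begin{proposition}\label{prop:support}
Let the pair be quasi-split and $\chi$ dominant. The support of any non-zero $\xi\in\Hom_H(I(\chi),\C)$ contains a point $gB$ such that $gTg^{-1}$ is $\theta$-stable and $(\Ad g)\nu_j\in\fp$ for $j=1,2,3$.
\end{proposition}

\begin{proof}
An orbit of maximal dimension in the support is open in it. Take a point $x=gB$ in such an orbit, with the representative $g$ chosen so that $gTg^{-1}$ is $\theta$-stable. Conjugating $(B,T,\chi)$ by $g$ changes neither the flag variety nor the line bundle, so we may assume that $g=1$. We must show that $\theta\nu_j=-\nu_j$.

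The conormal space at $x$ is $(\fh+\fb)^\perp=\fp\cap\fn$. For $Y\in\ft_\R\cap\fh$, write $\tr_V(Y)$ for the complex trace of $\ad Y$ on $V$. The element $\exp Y$ acts on $\cL_x$ by a scalar of absolute value $\exp(\la\nu_1,Y\ra+\tr_\fn(Y))$. Since $\tr_\fh(Y)=0$, it acts on $\mathcal{D}_x$ by $\exp(2\tr_{\fh\cap\fn}(Y))$. By \eqref{eq:bruhat}, there is a sum $\kappa$ of $k$ weights of $\ft_\R\cap\fh$ on $\fp\cap\fn$ such that
\begin{equation}\label{eq:weights}
\la\nu_1,Y\ra+\eta(Y)+\kappa(Y)=0\qquad\text{for all } Y\in\ft_\R\cap\fh,
\end{equation}
where $\eta=\tr_\fn-2\tr_{\fh\cap\fn}$. The roots $\al>0$ with $\theta\al<0$ are permuted by $-\theta$, so their sum vanishes on $Y$. The remaining positive root spaces span $\fn\cap\theta\fn=(\fh\cap\fn)\oplus(\fp\cap\fn)$. Hence
$$\eta=\tr_{\fp\cap\fn}-\tr_{\fh\cap\fn}.$$

We evaluate \eqref{eq:weights} at $Y=Z+\theta Z$, for $Z\in\ft_\R$ dominant.
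\begin{itemize}
\item We have $\kappa(Y)\geq 0$, strictly if $k>0$ and $Z$ is regular. Indeed, the roots in $\fn\cap\theta\fn$ satisfy $\al(Y)=\al(Z)+(\theta\al)(Z)$ with both $\al$ and $\theta\al$ positive.
\item We have $\eta(Y)=\rho_\fp(Y)-\rho_\fh(Y)$, which is non-negative by Lemma \ref{lem:rho}. Indeed, if $\theta\al\neq\al$, the space $\fg_\al\oplus\fg_{\theta\al}$ meets each of $\fh$ and $\fp$ in a line, so it contributes to neither side. If $\theta\al=\al$, then $\al(Y)=2\al(Z)$ is non-negative for $\al>0$ and non-positive for $\al<0$, so $\fg_\al$ contributes equally to both sides.
\end{itemize}

Take first $Z=\nu_1$. Then $\la\nu_1,Y\ra=\frac12\la Y,Y\ra$, so the three terms of \eqref{eq:weights} are non-negative and $Y=0$. This means that $\theta\nu_1=-\nu_1$, and the first term of \eqref{eq:weights} vanishes identically. Taking now $Z$ regular, we get $k=0$. But then \eqref{eq:bruhat} says that $\chi$ takes positive values on $T\cap H$. So $\nu_2$ and $\nu_3$ are orthogonal to $\ft_\R\cap\fh$, that is, they lie in $\fp$.
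\end{proof}

\begin{example}
Dominance is needed. For $(\SL_2,\C^*)$ and $\chi=\delta^{-1/2}$, the space $I(\chi)$ consists of the smooth functions on the projective line, and the evaluations at $0$ and $\infty$ are two invariant functionals supported on closed orbits.
\end{example}

\subsection{Reduction to a Levi subgroup}

\begin{theorem}\label{theo:quasi-split}
Every quasi-split complex symmetric pair with $G$ semisimple is a Gelfand pair.
\end{theorem}

\begin{proof}
Let $E=J(\chi)$ have a non-zero invariant functional. We proceed in three steps.

\textbf{Step 1: the choice of $\chi$.} Set $\nu=\nu_1+\epsilon\nu_2+\epsilon^2\nu_3$. We take $\epsilon>0$ so small that, for every root $\al$, the number $\al(\nu)$ has the sign of the first non-zero $\al(\nu_j)$, if there is one. Replacing $\chi$ by a $W$-conjugate, we assume that $\nu$ is dominant. Then so is $\nu_1$, and $E$ is a quotient of $I(\chi)$. It suffices to prove that $\dim\Hom_H(I(\chi),\C)\leq 1$.

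Let $Q=LU\supseteq B$ be the parabolic subgroup whose Levi factor $L$ is the centralizer of $\nu$. The roots of $L$ vanish on every $\nu_j$. So $\chi$ is trivial on the torus $T\cap[L,L]$ and extends to a character of $L$.

\textbf{Step 2: restriction to an open set.} If $(\Ad g)\nu\in\fp$, then $\theta$ takes $(\Ad g)\fq$ to an opposite parabolic subalgebra. The space $\fh+(\Ad g)\fq$ contains both, so it equals $\fg$. Thus $HgQ$ is Zariski open, and it is the only open double coset. Let $\Omega$ be its image in $G/B$. By Proposition \ref{prop:support}, the support of every non-zero element of $\Hom_H(I(\chi),\C)$ meets $\Omega$, so restriction gives an injection
$$\Hom_H(I(\chi),\C)\hookrightarrow\Hom_H(C_c^\infty(\Omega,\cL),\C).$$
By the same proposition, after conjugating $(B,T,\chi)$, we may assume that $T$ is $\theta$-stable and $\theta\nu_j=-\nu_j$ for all $j$. Then $\Omega=HQ/B$ and $Q\cap\theta Q=L$, so that $H\cap Q=H\cap L$.

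\textbf{Step 3: passage to $L$.} The set $\Omega$ is a homogeneous bundle over $H/(H\cap L)$ with fibre $Q/B=L/(B\cap L)$. The groups $H$ and $H\cap L$ are reductive, hence unimodular, and Frobenius reciprocity gives
$$\Hom_H(C_c^\infty(\Omega,\cL),\C)\cong\Hom_{H\cap L}(C^\infty(Q/B,\cL),\C).$$
As a representation of $L$, the space $C^\infty(Q/B,\cL)$ is $I_L(1)\otimes\psi$, where $I_L(1)$ is the principal series of $L$ for the trivial character, and $\psi(l)=\chi(l)\,|\det(\Ad l)_{|\fu}|$. We have $\psi\circ\theta=\psi^{-1}$, so $d\psi$ vanishes on $\fh\cap\fl$. We are left with $(\fh\cap\fl)$-invariant functionals on $I_L(1)$.

The representation $I_L(1)$ is irreducible by Theorem \ref{theo:classification}b), and has a spherical vector by the Iwasawa decomposition. The pair $(L,H\cap L)$ is quasi-split, as $\fl=\fg^\nu$ with $\nu\in\fp$ semisimple. By Lemma \ref{lem:spherical}, these functionals form a space of dimension at most one.
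\end{proof}

\section{The Gelfand-Kazhdan criterion and compact orbits}
\label{sec:compact}

For the remaining pairs we use the anti-involution $\sigma(g)=\theta(g)^{-1}$ and the archimedean form of the Gelfand-Kazhdan criterion.

\begin{theorem}[\cite{ags}, Thm. 2.3.2]\label{theo:GK}
If $\sigma$ fixes every $H\times H$-invariant distribution on $G$, then every irreducible Casselman-Wallach representation $E$ satisfies
$$\dim\Hom_H(E,\C)\cdot\dim\Hom_H(E',\C)\leq 1.$$
\end{theorem}

\subsection{A local criterion}

Let $K$ be a $\theta$-stable maximal compact subgroup. Let $\fa$ be the Cartan subspace spanned by a maximal abelian subspace of $\fp\cap\fk$, and $A=\exp\fa$. The involution $\theta$ inverts $A$, so the elements $t\in A$ with $t^2=1$ lie in $H$. Every closed $H\times H$-orbit in $G$ meets $A$: this is \cite[Thm. 7.5]{richardson}, read through the embedding $gH\mapsto g\sigma(g)$ of $G/H$ in $G$.

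We regard the restricted roots $\al$ as characters of $A$, and write $\fp_\al=\fp\cap(\fg_\al\oplus\fg_{-\al})$. To each $a\in A$ we attach
\begin{itemize}
\item the space $V=\fp^{a^2}$, which is the sum of $\fa$ and the $\fp_\al$ with $\al(a)=\pm1$;
\item the compact group $C=(K\cap H)^{a^2}$, which acts on $V$;
\item the map $s_a=(\Ad a^{-1})_{|V}$, which is $1$ on $\fa$ and $\al(a)$ on each $\fp_\al\subset V$.
\end{itemize}
Note that $V$ and $C$ depend only on $a^2$. Conjugation with respect to $\fk$ preserves $\fa$ and each $\fp_\al$. Hence $V=V_0\oplus iV_0$ for the euclidean space $V_0=V\cap\fk$, and both $C$ and $s_a$ act through $\OO(V_0)$.

\begin{proposition}\label{prop:local}
Suppose that for every $a\in A$ there is $t\in A$, with $t^2=1$, such that $s_{at}$ preserves each $C$-orbit in $V$. Then $\sigma$ fixes every $H\times H$-invariant distribution on $G$.
\end{proposition}

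\begin{proof}
We use a Haar measure to identify distributions with generalized functions. As $\sigma$ is an involution that preserves $H$, it is enough to show that an $H\times H$-invariant $\xi$ with $\sigma^*\xi=-\xi$ is zero. If not, its support contains the closure of an orbit, hence a closed orbit, and hence a point $a\in A$. Replacing $a$ by $at\in aH$, we assume that $s=s_a$ preserves each $C$-orbit.

For $X\in\fp$, we have $(\Ad a)X\in\fp$ if and only if $X\in V$. So $V$ is the orthogonal of $\fh+(\Ad a^{-1})\fh$. It is also a complement, as the Killing form is non-degenerate on $V$. For a small ball $V'\subset V$ around $0$, the map
$$\Phi:H\times V'\times H\to G,\qquad (h_1,X,h_2)\mapsto h_1\,a\exp(X)\,h_2,$$
is then a submersion. By invariance, $\Phi^*\xi$ is the pullback of a generalized function $\zeta$ on $V'$, and $\zeta\neq 0$ because $a$ is in the support of $\xi$.

For $c\in C$ we have $aca^{-1}\in H$, since $c$ commutes with $a^2$. The identities
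\begin{align*}
\Phi(h_1,(\Ad c)X,h_2)&=\Phi(h_1aca^{-1},X,c^{-1}h_2),\\
\sigma(\Phi(h_1,X,h_2))&=\Phi(h_2^{-1},sX,h_1^{-1})
\end{align*}
show that $\zeta$ is $C$-invariant and $s^*\zeta=-\zeta$. Let $f$ be a test function on $V'$ and $f_C$ its average over $C$. By hypothesis $f_C\circ s=f_C$, so
$$\zeta(f)=\zeta(f_C)=\zeta(f_C\circ s)=-\zeta(f_C).$$
Thus $\zeta=0$, a contradiction.
\end{proof}

The condition on the orbits is trivial when $s_{at}=1$. Otherwise, we will only need the following observation.

\begin{lemma}\label{lem:SO}
If $\dim V_0\geq 3$ and the image of $C$ contains $\SO(V_0)$, then every $s\in\OO(V_0)$ preserves each $C$-orbit in $V$.
\end{lemma}

\begin{proof}
Given $u,v\in V_0$, there is a reflection $r$ fixing both. The maps $s$ and $sr$ agree on $u+iv$, and one of them lies in $\SO(V_0)$.
\end{proof}

\subsection{The three remaining cases}

\begin{theorem}\label{theo:three}
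The pairs $(F_4,B_4)$, $(E_6,F_4)$ and $(\Spin_{n+1},\Spin_n)$, for $n\geq 3$, are Gelfand pairs.
\end{theorem}

\begin{proof}
We check the hypothesis of Proposition \ref{prop:local}, taking the restricted roots from \cite{araki}. We have $s_a=1$ unless some restricted root takes the value $-1$ on $a$, so we only look at such $a$.

$\bullet$ $(\Spin_{n+1},\Spin_n)$. The restricted roots are $\pm\al$. If $\al(a)=-1$, then $a^2$ is central, $V_0=\R^n$, and $C$ is the compact group $\Spin(n)$ with its vector representation. Lemma \ref{lem:SO} applies.

$\bullet$ $(F_4,B_4)$. The restricted roots are $\pm\al$ and $\pm2\al$, with multiplicities $8$ and $7$. If $\al(a)=-1$, then $a^2$ is central, hence trivial, and we take $t=a$. If $\al(a)^2=-1$, then $V=\fa\oplus\fp_{2\al}$ has dimension $8$. The compact symmetric pair $\mathrm{Lie}(C)\oplus V_0$ has rank one and only the restricted roots $\pm2\al$, so it has constant positive curvature. Therefore $\mathrm{Lie}(C)$ acts on $V_0$ as the whole of $\fso(V_0)$, and Lemma \ref{lem:SO} applies.

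$\bullet$ $(E_6,F_4)$. The positive restricted roots are $\al_1$, $\al_2$ and $\al_1+\al_2$. The kernel of $(\al_1,\al_2):A\to(\C^*)^2$ is central in $E_6$, so it has odd order, and this map is a bijection on the elements of square one. The choice of $t$ thus lets us change at will the signs of $z_1=\al_1(a)$ and $z_2=\al_2(a)$. If only one of $z_1$, $z_2$, $z_1z_2$ is $\pm1$, we make it $1$. Otherwise all three are $\pm1$, and we make $z_1=z_2=1$. In both cases $s_{at}=1$.

By Theorem \ref{theo:GK}, it remains to see that $E$ and $E'$ have the same multiplicity. We use Theorem \ref{theo:classification}c) with a $\theta$-stable torus $T$. If $-1\in W$, then $E'\cong E$. Otherwise $G$ is of type $E_6$ or $D_{2q+1}$, and the automorphism group of its root system is $W\times\{\pm1\}$. In these cases $\theta$ is outer, as $\rk H<\rk G$, so it acts on $T$ by an element of $-W$. Then $E'\cong E\circ\theta$, which has the same restriction to $H$ as $E$.
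\end{proof}

\begin{remark}
The two methods complement each other. Lemma \ref{lem:SO} fails when $\dim V_0=2$, a case that arises for the quasi-split pair $(\SL_2,\C^*)$. On the other hand, the inequality of Lemma \ref{lem:rho} fails for $(\fso_{n+1},\fso_n)$ with $n\geq 4$, where there is a $Y$ with $\rho_\fp(Y)=1$ and $\rho_\fh(Y)=n-2$.
\end{remark}

\section{Exceptional and Spin Gelfand pairs}
\label{sec:main}

We finish by putting together Sections \ref{sec:quasi-split} and \ref{sec:compact}.

\begin{theorem}[Rubio]\label{theo:main}
The Gelfand property holds for $(G_2,A_1+A_1)$, $(F_4,B_4)$, $(F_4,C_3+A_1)$, $(E_6,C_4)$, $(E_6,F_4)$, $(E_6,A_5+A_1)$, $(E_7,A_7)$, $(E_8,D_8)$, and for all the pairs $(\Spin_{4q+2},\Spin_{4q+1})$.
\end{theorem}

\begin{proof}
The pairs $(G_2,A_1+A_1)$, $(F_4,C_3+A_1)$, $(E_6,C_4)$, $(E_7,A_7)$ and $(E_8,D_8)$ correspond to the split real forms, so $\fp$ contains a Cartan subalgebra of $\fg$. The pair $(E_6,A_5+A_1)$ corresponds to the real form $E_{6(2)}$, for which the centralizer of a Cartan subspace is a Cartan subalgebra \cite{araki}. These six pairs are quasi-split, and Theorem \ref{theo:quasi-split} applies. The pairs $(F_4,B_4)$, $(E_6,F_4)$ and $(\Spin_{4q+2},\Spin_{4q+1})$ with $q\geq 1$ are covered by Theorem \ref{theo:three}. For $q=0$ the group is abelian, and its irreducible representations are one-dimensional.
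\end{proof}

\end{document}
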